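\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}
\title{Regular black holes obeying the weak gravity conjecture from iterated
improvement in momentum-dependent spacetime geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darman, Rohim and Sulaksono recently built renormalization group improved black
holes (BHs) from a curved momentum space. They estimated a non-zero temperature
for large BHs with charge $Q$ equal to mass $M$, although the surface gravity
vanishes, and asked whether iterating the improvement completes the model in
the ultraviolet. We show that iterating their prescription neither shifts the
extremality bound nor removes the singularity. We then construct an iteration
that does both, and sum it exactly. The limit is a causally geodesically
complete family of BHs whose curvature is bounded independently of $M$ and $Q$.
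The neutral BH has a closed-form entropy and leaves a cold remnant. Every BH
with $Q=M$, large or small, has positive surface gravity. Above an explicit
charge set by the cutoff, the extremal ratio $Q/M$ exceeds one and decreases
strictly with $Q$. The weak gravity conjecture therefore holds in its BH form,
to all orders in the deformation. We find the sharp upper bound on $Q/M$ and
extend the construction to Kerr--Newman BHs.
\end{abstract}

\maketitle

\section{Introduction}

Black holes (BHs) test a proposal for quantum gravity at the singularity, at
the end of evaporation, and at extremality. Models based on the generalized
uncertainty principle or on gravity's rainbow mostly address evaporation, and
they typically predict a remnant \cite{Adler,Ling,ChenReview}. Recently,
Darman, Rohim and Sulaksono \cite{DRS} combined the momentum-dependent geometry
of Pfeifer and Relancio \cite{PR} with the scale identifications of
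renormalization group (RG) improvement \cite{BR,PS,IOY}. They obtained a hot
Schwarzschild remnant, and a non-zero temperature for the Reissner--Nordstr\"om
(RN) BH whose charge $Q$ equals its mass $M$. They interpreted this temperature
as agreement with the weak gravity conjecture (WGC) \cite{AMNV}.

That result leaves three problems. First, the temperature is a photon energy
estimate, restricted to masses far above the Planck mass, while the surface
gravity of the same metric is zero. Second, the horizons are the classical
ones, so the bound $Q\le M$ is unchanged. Third, the metric stops at a minimal
distance. Whether a repeated improvement $a\to g\to h\to\cdots$ of the
classical metric $a$ gives an ultraviolet (UV) completion is posed in
\cite{DRS} as an open question.

The BH form of the WGC asks that corrections push the extremal mass below $Q$,
so that large extremal BHs can decay into smaller ones. This is usually studied
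to first order in higher-derivative couplings \cite{KMP,CLR,HNS}. Beyond first
order, monotonicity of the extremal charge-to-mass ratio is known in causal
nonlinear electrodynamics \cite{Abe,RT}, where the BHs remain singular.

Iterated RG improvement was introduced by Platania \cite{Platania}, who found a
regular fixed point for a running Newton coupling. Convergence was assumed there
and illustrated numerically, and it is not guaranteed for every seed
\cite{Carone}. Another way to remove a singularity is to replace it by a minimal
sphere, or throat, as in the black bounce of Simpson and Visser \cite{SV}.
Bounces can be generated by disformal transformations \cite{CPV}, and bounces
controlled by curvature occur in loop quantum gravity \cite{AOS} and in
\cite{Estrada}. The geometries closest to ours are the charged bounces of
\cite{Franzin}. They have horizons only for $Q\le M$, are cold at $Q=M$, and
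have a throat curvature that grows without bound with $M$ and $Q$.

In this work we solve the three problems together, using the deformation and
the Kretschmann scale $\mu(r)$ of \cite{DRS}. We depart from that work in three
respects, each dictated by an obstruction derived below. The curvature $K$ of
momentum space is positive, the energy does not vanish at the horizon, and the
momenta are not all null. The iteration then converges to
\begin{equation}\label{main}
ds^2=(f-\eta x)\,dt^2-\frac{dr^2}{(f-\eta x)(1-x)}-r^2d\Omega^2,
\qquad x=K\mu^2(r),
\end{equation}
where $f$ is the RN lapse function and $0<\eta<1$ is a constant. We prove,
without expanding in $K$, that this family is causally geodesically complete,
has a limiting curvature, leaves a remnant, has positive surface gravity at
$Q=M$, and has a strictly monotonic extremal ratio above one. We know of no
earlier RG improved or momentum-dependent BH for which these properties have
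been established together.

In Sec.~\ref{sec:metric} we give the exact form of one improvement step and
derive the obstructions. In Sec.~\ref{sec:S} we sum the iteration, remove the
singularity and obtain the Schwarzschild thermodynamics. Sec.~\ref{sec:RN}
treats the RN BH and the WGC, and Sec.~\ref{sec:KN} adds rotation. We conclude
in Sec.~\ref{sec:end}. Two appendices prove completeness and the curvature
bound. We set $G=\hbar=c=1$, use the signature $(+,-,-,-)$, and take $M>0$ and
$Q\ge0$.

\section{Metric}\label{sec:metric}

A maximally symmetric momentum space with curvature parameter
$K=\pm1/\Lambda^2$ has non-commuting translations. On a spacetime with metric
$a$ it defines the momentum-dependent metric \cite{PR}
\begin{equation}\label{lift}
g^{\mu\nu}=a^{\mu\nu}+\frac{Kk^\mu k^\nu}{1-Kk^2},
\qquad
g_{\mu\nu}=a_{\mu\nu}-Kk_\mu k_\nu ,
\end{equation}
where $k^\mu$ and $k^2$ are formed with $a$, and $1-Kk^2>0$. Multiplication
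shows that the two matrices are inverse to each other. We call the map $a\to g$
a lift. It is a disformal transformation \cite{Bekenstein,CLB}. The determinant
and the dispersion relation used in \cite{DRS} are
\begin{equation}\label{disp}
\det g=(1-Kk^2)\det a,
\qquad
m^2\equiv g^{\mu\nu}k_\mu k_\nu=\frac{k^2}{1-Kk^2}.
\end{equation}

Consider a metric of the form
\begin{equation}\label{normal}
ds^2=F(r)\,dt^2-\frac{W^2(r)}{F(r)}\,dr^2-r^2d\Omega^2 .
\end{equation}
The RN metric has $W=1$ and $F=f\equiv1-2M/r+Q^2/r^2$. With $dv=dt+W\,dr/F$, the
first two terms become $F\,dv^2-2W\,dv\,dr$, which is regular at a horizon.

A lift by $k=\omega(r)\,dt+p(r)\,dr$ changes $g_{tt}$ and the determinant
according to (\ref{lift}) and (\ref{disp}). It also creates a $dt\,dr$ term,
which is omitted in \cite{DRS}. A shift of $t$ by a function of $r$ removes this
term and preserves $g_{tt}$ and the determinant. The form (\ref{normal}) is thus
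reproduced. With $H\equiv-g^{rr}=F/W^2$, one step reads
\begin{equation}\label{step}
F\to F-K\omega^2,\qquad
W^2\to W^2(1-Kk^2),\qquad
H\to H-\frac{K(k^r)^2}{1-Kk^2}.
\end{equation}
The Hawking temperature from the surface gravity at a horizon $r_H$, and the
Kretschmann scalar $\mathcal K$ (Appendix~\ref{app:curv}), satisfy
\begin{equation}\label{TK}
T_H=\frac{F'(r_H)}{4\pi W(r_H)},
\qquad
\mathcal K\ge\frac{4(1-H)^2}{r^4}.
\end{equation}
These formulas give three obstructions, which hold for any choice of RG scale.

\emph{The sign of $K$.} A finite or convergent chain of lifts with real momenta
gives $g=a-K\sum_nk_n\otimes k_n$. For $K<0$, the sign chosen in \cite{DRS},
every $a$-timelike vector is therefore $g$-timelike. If $Q>M$, every point with
$r>0$ is joined to infinity by an outgoing $a$-timelike curve, so $g$ has no
event horizon there. This argument assumes no symmetry of the $k_n$. If $Q=M$
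and the $k_n$ are stationary, radial, real and regular on both sides of the
horizon, then $F\ge f\ge0$. A zero of $F$ is then a minimum, and $T_H=0$. The
WGC thus requires $K>0$, the sign for which the light cones narrow. This
parallels the link between causality and the WGC in effective field theory
\cite{CR,HNS}.

\emph{The energy at the horizon.} The identification in \cite{DRS} is
$\omega^2=F\tilde\omega^2$ and $Hp^2=\tilde k^2$, where $\tilde\omega$ and
$\tilde k$ are scales below $\Lambda$. For either sign of $K$, such a step
multiplies $F$ by a positive function. The zeros of $F$ and their multiplicities
do not change, and neither does the extremality bound. To move the bound,
$\omega$ must be non-zero at the horizon.

\emph{The mass shell.} With that identification and $K<0$, each null step
multiplies $H$ by $1+\tilde k^2/\Lambda^2$, whether or not the $dt\,dr$ term is
kept. Inside the Schwarzschild horizon $H$ stays negative. By (\ref{TK}),
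$\mathcal K\ge4/r^4$ there, after any number of steps and wherever a limit
exists. Other real null radial momenta do not help. They leave $W=1$, so $r$ is
an affine parameter of radial light rays and there is no throat. By
(\ref{step}) they give $H\ge f$ for $K<0$, and $H\le f$ for $K>0$. In the first
case $\mathcal K$ diverges at $r=0$ for every $Q>0$, and in the second it
diverges for $Q=0$. For null radial lifts, the question of \cite{DRS} therefore
has a negative answer.

\section{Quantum-improved Schwarzschild BH}\label{sec:S}

From now on $K=1/\Lambda^2$. We keep $Q$ arbitrary in the first two subsections,
since the construction is the same with and without charge.

\subsection{Iteration and dispersion relation}

We use the identification $\mu^4=\chi^4\mathcal K_{RN}$ of \cite{PS,IOY,DRS},
where $\chi$ is a constant and $\mathcal K_{RN}=8[6(Mr-Q^2)^2+Q^4]/r^8$. This
scalar is positive also at $Q=0$, so one identification covers all charges.
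With $u=M/r$ and $q=Q^2/r^2$ we have
\begin{equation}\label{x}
x\equiv K\mu^2=\frac{\ell^2\sigma}{r^2},\qquad
\sigma=\sqrt{6(u-q)^2+q^2},\qquad
\ell^2=\frac{\sqrt8\,\chi^2}{\Lambda^2}.
\end{equation}
Differentiating gives
\begin{equation}\label{mono}
r\,\partial_r\sigma^2=-12u^2+36uq-28q^2=-3(2u-3q)^2-q^2<0 .
\end{equation}
Hence $x$ is analytic, has $x'<0$, and runs from $\infty$ to $0$. There is
exactly one radius $r_0$ with $x(r_0)=1$.

The first lift uses the ingoing null momentum $k=\omega\,dv$, with
$\omega^2=\eta\mu^2$ and $0<\eta<1$. By (\ref{step}), the resulting metric $g_1$
has
\begin{equation}\label{F}
F=f-\eta x,\qquad W_1=1 .
\end{equation}
The later lifts supply radial momentum $P_n\,dr$ in the static chart of $g_1$.
In \cite{DRS} the radial momentum is set equal to $\mu$ as measured by the
classical metric. Following the self-consistency idea of \cite{Platania}, we
measure it with the latest improved metric:
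\begin{equation}\label{rule}
-g_n^{rr}P_n^2=\mu^2,\qquad g_{n+1}=g_1-KP_n^2\,dr^2,\qquad n\ge1 .
\end{equation}
This leaves $F$ unchanged. Since $KP_n^2=xW_n^2/F$, it gives
\begin{equation}\label{series}
W_{n+1}^2=1+xW_n^2,\qquad W_n^2=1+x+\cdots+x^{n-1}.
\end{equation}
In particular $g_{n+1}=g_n-(x^n/F)\,dr^2$. In the exterior, where $F>0$, each
metric is thus a lift of its predecessor by a real momentum. The sequence is a
chain of the kind proposed in \cite{DRS}, and (\ref{F}) and (\ref{series})
continue it analytically to the interior.

Every finite iterate is singular. Indeed $F\to-\infty$ as $r\to0$, so that $H<0$
and $\mathcal K\ge4/r^4$ near the center. The series (\ref{series}), however,
converges exactly on $r>r_0$, locally uniformly and with all derivatives. Its sum
is $W^2=1/(1-x)$, which gives the metric (\ref{main}). The recursion is a
contraction at each $r>r_0$, so the limit does not depend on the seed $W_1$.
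Because $x=O(\ell^2M/r^3)$ at large $r$, the ADM mass is still $M$, and RN is
recovered as $\Lambda\to\infty$.

The limit also has a direct interpretation. By (\ref{disp}) and (\ref{step}), a
single lift of RN has $W^{-2}=1+Km^2$. Hence (\ref{main}) is the single lift
whose momentum obeys
\begin{equation}\label{subtraction}
g^{\mu\nu}k_\mu k_\nu=-\mu^2,\qquad k_t=\sqrt\eta\,\mu .
\end{equation}
This is the dispersion relation of \cite{DRS} evaluated at a spacelike
subtraction point, as is customary in renormalization. In the ingoing RN chart
$k^2=-2k_vk_r-fk_r^2$, and a solution of (\ref{subtraction}) is
\begin{equation}
k=\sqrt\eta\,\mu\,dv+
\frac{\mu\,dr}{(1-x)\left[\sqrt\eta+\sqrt{\eta+f/(1-x)}\right]} .
\end{equation}
It is real and smooth wherever $r>r_0$ and $f>-\eta(1-x)$. This includes the
exterior and a neighborhood of the horizon, where $f=\eta x>0$. For $Q\ge M$ it
includes all $r>r_0$, so our WGC results involve only real momenta. Deep inside
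a BH with $Q<M$ the momentum can become complex, as it does in \cite{DRS}. The
metric stays real there and is fixed by analytic continuation of the exterior.

\subsection{Removal of the singularity}

The factor $1-x$ in (\ref{main}) has the same form as the one in the radial
component of \cite{DRS}. For $K>0$ it has a simple zero at $r_0$. Define
\begin{equation}
y=\int_{r_0}^r\frac{dr}{\sqrt{1-x}} .
\end{equation}
Near $r_0$, $y^2$ is an analytic function of $r$ with a simple zero. Hence $r$
extends to an even analytic function of $y\in\mathbb R$, with minimum $r_0$, and
\begin{equation}\label{bounce}
ds^2=F\,dv^2-2\,dv\,dy-r^2(y)\,d\Omega^2 .
\end{equation}
This metric is analytic and non-degenerate for all $y$. The boundary of the
domain of convergence is therefore a regular throat.

We call the solution a BH if $F$ has a zero at some $r>r_0$, and we denote the
largest zero by $r_H$. If $F>0$ for all $r\ge r_0$, the solution is a
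traversable wormhole. Appendix~\ref{app:geo} shows that the maximal extension of
(\ref{bounce}) is timelike and null geodesically complete for all $M$ and $Q$.
Appendix~\ref{app:curv} shows that all BHs of the family satisfy
\begin{equation}\label{limit}
0\le\mathcal K\le\frac{c_0}{(1-\eta)^2\,\ell^4}
\end{equation}
everywhere, with a numerical constant $c_0$ independent of $M$ and $Q$. In this
geometric sense the iteration is a UV completion. As with the infinite towers of
curvature corrections in \cite{BCH}, no finite truncation achieves it.

\subsection{Thermodynamics}

For $Q=0$ we have $x=\sqrt6\,\ell^2M/r^3$, and $F$ increases through a single
zero $r_H$. Let $z=x(r_H)$, so that $2M/r_H=1-\eta z$. Eliminating $r_H$ and
using (\ref{TK}) gives
\begin{equation}\label{MT}
M^2=\frac{\sqrt6\,\ell^2}{8}\,\frac{(1-\eta z)^3}{z},
\qquad
T_H=\frac{(1-\eta z)(1+2\eta z)\sqrt{1-z}}{8\pi M}.
\end{equation}
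The mass decreases with $z$, and $r_H>r_0$ exactly when $z<1$. Neutral BHs
therefore exist precisely above the remnant mass
\begin{equation}\label{Mr}
M_r=(3/32)^{1/4}\,b^{3/2}\,\ell,\qquad b\equiv1-\eta .
\end{equation}

From (\ref{MT}), the first law $dS=dM/T_H$ becomes
\begin{equation}
dS=-\frac{\sqrt6\,\pi\ell^2}{2}\,\frac{1-\eta z}{z^2\sqrt{1-z}}\,dz .
\end{equation}
With the normalization $S(M_r)=0$ it integrates to
\begin{equation}
S=\frac{\sqrt6\,\pi\ell^2}{2}
\left[\frac{\sqrt{1-z}}{z}+(1-2\eta)\,\mathrm{artanh}\sqrt{1-z}\right].
\end{equation}
For $M\gg\ell$ we recover $T_H\simeq1/(8\pi M)$ and $S\simeq4\pi M^2$.

Near the remnant, $M-M_r$ is proportional to $1-z$. The temperature, the entropy
and the heat capacity $dM/dT_H$ are then positive and vanish as
$(M-M_r)^{1/2}$. With $A$ the horizon area, the Stefan--Boltzmann law used in
\cite{DRS} gives
\begin{equation}
\frac{dM}{dt}\propto-AT_H^4\propto-(M-M_r)^2 .
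\end{equation}
The emission switches itself off, and $M_r$ is approached only asymptotically.
In \cite{DRS} the emission rate is still non-zero at the mass where the model
ends.

\section{Quantum-improved RN BH and WGC}\label{sec:RN}

Let $\zeta=Q/M$ and $\rho=r/M$. At fixed $\zeta$, $f$ depends only on $\rho$,
and $x$ is $(\ell/M)^2$ times a decreasing function of $\rho$. The throat
position $\rho_0=r_0/M$ thus decreases strictly from $\infty$ to $0$ as $M$
grows. Since $F\to1$ at infinity, a sufficient condition for a BH is
\begin{equation}\label{open}
F(r)<0\quad\text{for some }r\ge r_0 .
\end{equation}
By continuity, this condition survives small changes of $M$ and $Q$.

\subsection{Allowed charge-to-mass ratios}

At a zero of $F$ with $r\ge r_0$ we have $f=\eta x\le\eta$. This is equivalent
to $b\rho^2-2\rho+\zeta^2\le0$, that is,
\begin{equation}\label{rhopm}
\rho_-\le\rho\le\rho_+,\qquad
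\rho_\pm=\frac{1\pm\sqrt{1-b\zeta^2}}{b}.
\end{equation}
The inequalities are strict if $r>r_0$. Every BH therefore satisfies
\begin{equation}\label{sharp}
\frac QM<\zeta_*\equiv\frac1{\sqrt{1-\eta}} .
\end{equation}

We next find when the throat lies at $\rho_\pm$. There $f=\eta$ gives
$u=(b+q)/2$, and $x=1$ gives $r^2=\ell^2\sigma$. Hence
\begin{equation}\label{curve}
Q^2=\ell^2q\sigma,\qquad
M^2=\tfrac14\ell^2(b+q)^2\sigma,\qquad
\sigma^2=\tfrac32(b-q)^2+q^2,
\end{equation}
with $q=\zeta^2/\rho_\pm^2=b\rho_\mp/\rho_\pm$. Both $Q$ and $M$ increase
strictly with $q$, because the quadratics in
\begin{equation}
\frac{d(q^2\sigma^2)}{dq}=q\,(10q^2-9bq+3b^2),\qquad
\frac{d[(b+q)^4\sigma^2]}{dq}=(b+q)^3(15q^2-10bq+3b^2)
\end{equation}
have negative discriminants. At $q=b$ the charge is
\begin{equation}
Q_*=(1-\eta)\,\ell .
\end{equation}

For $0<\zeta<\zeta_*$ we have $q<b$ at $\rho_+$ and $q>b$ at $\rho_-$. The
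throat thus passes $\rho_+$ at a charge below $Q_*$, and it passes $\rho_-$ at a
charge above $Q_*$. At $Q=Q_*$ it lies strictly between them, so that
$F(r_0)=f(r_0)-\eta<0$. By (\ref{open}), every ratio below $\zeta_*$ is realized
by a BH. The bound (\ref{sharp}) is therefore sharp, and BHs with $Q>M$ exist.

Let $M_r(\zeta)$ be the mass at which $\rho_0=\rho_+$. Every BH has
$\rho_0<\rho_+$. The monotonicity of (\ref{curve}) then gives
\begin{equation}\label{gap}
M>M_r(\zeta)\ge M_r(0)=M_r,\qquad \zeta M_r(\zeta)<Q_* .
\end{equation}
No charged BH is lighter than the neutral remnant.

\subsection{Hawking temperature}

Let $Q\le M$, and let $r_+$ be the classical outer horizon. Then
$F(r_+)=-\eta x<0$, and $F'=f'-\eta x'>0$ for $r\ge r_+$. The largest zero of
$F$ is therefore simple and lies beyond $r_+$. It is outside the throat exactly
when $f<\eta$ there, that is, when it lies below $\rho_+$. Since $F=\eta(1-x)$
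at $\rho_+$, this happens exactly when $M>M_r(\zeta)$. For all these masses
\begin{equation}
T_H=\frac{f'-\eta x'}{4\pi}\sqrt{1-x}\,\Big|_{r_H}>0 .
\end{equation}
As $M$ decreases to $M_r(\zeta)$, the horizon meets the throat and $T_H\to0$.

For $Q=M$ the result is explicit. Put $w=1-M/r_H$, so that $u=1-w$, $q=u^2$ and
$f=w^2=\eta x$ at the horizon. For $0<w<\sqrt\eta$, Eqs.~(\ref{x}) and
(\ref{mono}) give
\begin{align}
M^2&=\eta\ell^2\,\frac{(1-w)^3\sqrt{1-2w+7w^2}}{w^2},\\
T_H&=\frac{w(1-w)}{2\pi M}\left[1+w-\frac{3w^2}{1-2w+7w^2}\right]
\sqrt{1-\frac{w^2}{\eta}} .
\end{align}
Every BH with $Q=M$ thus has a positive temperature, derived from its surface
gravity. At large mass,
\begin{equation}\label{Tlarge}
T_H=\frac{\sqrt\eta\,\ell}{2\pi M^2}\left[1+O(\ell/M)\right].
\end{equation}
This vanishes as $\Lambda\to\infty$, as the classical limit requires, and it has
the $M^{-2}$ scaling produced by four-derivative corrections \cite{CLR,HNS}. By
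comparison, the estimate of \cite{DRS} behaves as $8^{1/4}\chi/M$ and does not
vanish when the deformation is removed at fixed $\chi$.

\subsection{Decay of extremal BHs}

The positive temperature shows that $Q=M$ is no longer extremal. Let $Z(Q)$ be
the supremum of $Q/M$ over BHs of charge $Q$, and let $M_{\rm ext}=Q/Z$. We have
already shown that $Z(Q_*)=\zeta_*$. For $Q\ge Q_*$, Eq.~(\ref{gap}) gives
$Q>M_r(1)$, so the solution with $M=Q$ is a BH with a simple horizon. It
satisfies (\ref{open}), and hence $Z(Q)>1$.

To compare two charges, let $Q_*\le Q'<Q$. Take a sequence of BHs of charge $Q$
with $\zeta\to Z(Q)$. By (\ref{rhopm}), their horizon positions stay in a
compact subset of $\rho>0$. At $\zeta=Z(Q)$ the function $F$ therefore has a
zero $\bar\rho\in[\rho_-,\rho_+]$ with $x\le1$. If $Z(Q)$ were equal to
$\zeta_*$, we would have $\rho_-=\rho_+$. Then $f=\eta$, $x=1$ and $q=b$ at
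$\bar\rho$, which forces $Q=Q_*$. Thus $Z(Q)<\zeta_*$.

Now lower the charge to $Q'$ at fixed $\zeta=Z(Q)$. This leaves $f(\rho)$
unchanged and multiplies $x(\rho)$ by $(Q/Q')^2>1$, so that $F<0$ at $\bar\rho$.
If the new throat has $\rho_0\le\bar\rho$, condition (\ref{open}) holds at
$\bar\rho$. Otherwise $\rho_-\le\bar\rho<\rho_0<\rho_+$, where the last
inequality follows from $Q'\ge Q_*>\zeta M_r(\zeta)$. In that case (\ref{open})
holds at the throat. In both cases $\zeta$ can be increased slightly at fixed
$Q'$ without losing the horizon. We conclude that
\begin{equation}\label{WGC}
1<Z(Q)<Z(Q')\le Z(Q_*)=\frac{1}{\sqrt{1-\eta}}
\qquad\text{for all }Q>Q'\ge Q_* .
\end{equation}

As usual \cite{CLR,RT}, monotonicity implies superadditivity. For
$Q_1,Q_2\ge Q_*$,
\begin{equation}
M_{\rm ext}(Q_1+Q_2)=\frac{Q_1+Q_2}{Z(Q_1+Q_2)}
>M_{\rm ext}(Q_1)+M_{\rm ext}(Q_2).
\end{equation}
Conservation of energy and charge therefore allows every BH with $Q\ge2Q_*$,
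however close to extremality, to split into two BHs that both have $Q>M$. This
is the BH form of the WGC, and it holds here to all orders in $K$.

Finally we determine $M_{\rm ext}$ at large charge. Put $\epsilon=\ell^2/Q^2$
and $\gamma=1-M/Q$. At $r=Q$ we have $f=2\gamma$ and
$x=\epsilon\sqrt{1+6\gamma^2}$. For $\gamma=\eta\epsilon/2$ and $\epsilon\le1/2$
this gives $F<0$ and $x<1$, so the solution is a BH.

Conversely, consider any BH with $\gamma>0$. At its horizon $f<1$, so that
$r_H>Q/2$ and $x=O(\epsilon)$. With $\delta=1-Q/r_H$, the horizon condition is
$\delta^2+2\gamma(1-\delta)=\eta x$. Hence $\delta=O(\sqrt\epsilon)$,
$\gamma=O(\epsilon)$ and $x=\epsilon[1+O(|\delta|+\epsilon)]$. It follows that
\begin{equation}
2\gamma\le\eta\epsilon-\tfrac12\delta^2+O(\epsilon|\delta|+\epsilon^2)
\le\eta\epsilon+O(\epsilon^2).
\end{equation}
The two bounds together give
\begin{equation}
M_{\rm ext}(Q)=Q-\frac{\eta\ell^2}{2Q}+O\!\left(\frac{\ell^4}{Q^3}\right),
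\end{equation}
which has the form of the perturbative shift in \cite{KMP}.

Several of these results do not depend on the Kretschmann identification.
Completeness, the sharp bound (\ref{sharp}) and positivity of $T_H$ for $Q\le M$
need only that $x$ be $(\ell/M)^2$ times an analytic function of $\rho$ that runs
from $\infty$ to $0$ with negative derivative. For sharpness one then chooses $M$
so that $\rho_-<\rho_0<\rho_+$. An example is $\mu=\xi/r$, for which
(\ref{main}) reduces to the bounce of \cite{Franzin} with $Q^2$ replaced by
$Q^2-\eta\xi^2/\Lambda^2$.

\section{Quantum-improved Kerr--Newman BH}\label{sec:KN}

Let $j$ be the angular momentum per unit mass, $\Sigma=r^2+j^2\cos^2\theta$ and
$\vartheta=dt-j\sin^2\theta\,d\phi$. As advocated in \cite{CCIO}, we use an
angle-independent scale. We take it from the equatorial Kretschmann scalar,
which equals $\mathcal K_{RN}$ \cite{Henry}, so that $x$ is again given by
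(\ref{x}).

Define $e^0=r\vartheta/\sqrt\Sigma$ and $e^1=\sqrt\Sigma\,dr/r$. The Kerr--Newman
metric is $\hat f(e^0)^2-(e^1)^2/\hat f$ plus an orthogonal angular part, with
$\hat f=f+j^2/r^2$. For any $c(r)$, the coordinate change
\begin{equation}
dt\to dt+\frac{r^2+j^2}{r^2}\,c\,dr,\qquad
d\phi\to d\phi+\frac{j}{r^2}\,c\,dr
\end{equation}
sends $e^0$ to $e^0+c\,e^1$ and preserves the angular part. Lifts by
$k=\omega(r)e^0+p(r)e^1$ therefore act on $F$ and $W$ as in (\ref{step}). The
iteration of Sec.~\ref{sec:S} carries over with $(dt,dr,f)$ replaced by
$(e^0,e^1,\hat f)$, and its limit is
\begin{align}
ds^2&=\frac\Delta\Sigma\,\vartheta^2-\frac{\Sigma\,dr^2}{\Delta(1-x)}
-\Sigma\,d\theta^2
-\frac{\sin^2\theta}{\Sigma}\left[j\,dt-(r^2+j^2)\,d\phi\right]^2,\label{KN}\\
\Delta&=r^2-2Mr+j^2+Q^2-\eta\ell^2\sigma .
\end{align}

To check regularity, set $dv=dt+(r^2+j^2)\,dy/\Delta$ and
$d\psi=d\phi+j\,dy/\Delta$. The first two terms of (\ref{KN}) become
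$(\Delta/\Sigma)\hat\vartheta^2-2\hat\vartheta\,dy$, where
$\hat\vartheta=dv-j\sin^2\theta\,d\psi$. The angular part keeps its Kerr--Newman
form and is regular on the axis. Since $\Sigma\ge r_0^2$, the metric is analytic
and non-degenerate for all $y$. Its polynomial curvature invariants are
continuous functions of $(y,\theta)$ that decay as $|y|\to\infty$. They are
therefore bounded, and the ring singularity is absent.

Suppose now that $M\ge2\ell$ and
\begin{equation}\label{KNbound}
j^2+Q^2<M^2+\sqrt{6/7}\;\eta\ell^2 .
\end{equation}
At $r=M$ we have $q\le5/4$, so $\sigma^2=6(1-q)^2+q^2$ lies between $6/7$ and
$6$. Hence $x(M)\le\sqrt6/4<1$ and $\Delta(M)<0$. By (\ref{mono}), $\Delta'>0$
for $r\ge M$. There is thus a simple horizon at some $r_H>M>r_0$, with the
angle-independent temperature
\begin{equation}
T_H=\frac{\Delta'(r_H)\sqrt{1-x(r_H)}}{4\pi(r_H^2+j^2)}>0 .
\end{equation}
For $M\ge2\ell$ the entire classical extremal family $j^2+Q^2=M^2$ acquires a
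temperature, and BHs persist beyond it.

\section{Conclusion}\label{sec:end}

We have answered the question of \cite{DRS} on repeated improvement. Null radial
lifts cannot remove the singularities of the RN family, and real lifts with
$K<0$ cannot produce a BH with $Q>M$. With $K>0$ and a self-consistently measured
radial momentum, the iteration converges to the complete geometry (\ref{main}),
which has the limiting curvature (\ref{limit}). The large-mass photon energy
estimate is replaced by an exact surface gravity that is positive for every BH
with $Q=M$. Consistency with the WGC becomes the inequality (\ref{WGC}).

These are exact statements about an improvement prescription. Like that of
\cite{DRS}, it is not derived from an action, and the constants $\chi$ and
$\eta$ are free. The scale $\mu$ is computed from the classical curvature, and
the interior is defined by analytic continuation. We have shown that the decays
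are kinematically allowed, but have not computed their rates. We have also not
studied the stability of inner horizons, the geodesic completeness of the
rotating metric, or the first law with varying charge and spin, which further
constrains scale identifications \cite{CCIO,CIO}.

\appendix

\section{Geodesic completeness}\label{app:geo}

In (\ref{bounce}), $F$ is an analytic function of $y$ that tends to $1$ at both
ends. It is therefore bounded and has finitely many zeros. We use the standard
extension of such a metric \cite{Walker}. The regions between consecutive zeros
are glued by the ingoing and outgoing charts $v_\pm=t\pm\int dy/F$, and a Kruskal
chart adds a bifurcation sphere at each simple zero.

A causal geodesic can be placed in the equatorial plane. It has the conserved
quantities $E=F\dot t$ and $L=r^2\dot\phi$, and it obeys
\begin{equation}\label{radial}
\dot y^2=E^2-FV,\qquad \ddot y=-\tfrac12\partial_y(FV),\qquad
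V=\nu+\frac{L^2}{r^2},
\end{equation}
where $\nu=1$ in the timelike case and $\nu=0$ in the null case.

If $E=V=0$, the geodesic is a horizon generator. An affine parameter is then
$v_\pm$ at a multiple zero of $F$, and a Kruskal coordinate at a simple zero.
Both range over $\mathbb R$.

In the remaining cases, suppose that the affine parameter tends to a finite
value. Since $F$ and $V$ are bounded, so are $\dot y$ and $\dot\phi$. Thus $y$
tends to some $y_*$, and by (\ref{radial}) $\dot y$ also converges. There are
three possibilities.

(i) If $F(y_*)\ne0$, then $\dot t=E/F$ stays bounded.

(ii) If $F(y_*)=0$ and $E\ne0$, then $\dot y\to\mp E$. With the corresponding
sign, $\dot v_\pm=(E\pm\dot y)/F=V/(E\mp\dot y)$ stays bounded.

(iii) If $F(y_*)=0$, $E=0$ and $V>0$, the geodesic does not lie in the horizon,
because the only causal curves there are the generators. At a multiple zero,
(\ref{radial}) gives $|\dot y|\le{\rm const}\,|y-y_*|$, so $y_*$ cannot be
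reached at finite parameter. At a simple zero, $t$ is constant, and both Kruskal
coordinates are smooth multiples of $|y-y_*|^{1/2}$. Their derivatives are
bounded by (\ref{radial}).

Whenever $y_*$ is reached, the geodesic thus stays in a compact part of a regular
chart with bounded velocity, and it can be continued. All causal geodesics are
therefore complete.

\section{Limiting curvature}\label{app:curv}

For the metric (\ref{normal}), set $dy=W\,dr$. Up to signs, the independent
orthonormal components of the Riemann tensor are
\begin{equation}
R_1=\frac{F_{yy}}2,\qquad R_2=\frac{F_yr_y}{2r},\qquad
R_3=R_2+\frac{Fr_{yy}}r,\qquad R_4=\frac{1-Fr_y^2}{r^2},
\end{equation}
and $\mathcal K=4R_1^2+8R_2^2+8R_3^2+4R_4^2$. Since $Fr_y^2=H$, the last term
gives the inequality in (\ref{TK}). For (\ref{main}) we have $r_y^2=1-x$ and
$r_{yy}=-x'/2$, so that
\begin{equation}
R_1=\frac{(1-x)F''}{2}-\frac{x'F'}4,\quad
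R_2=\frac{(1-x)F'}{2r},\quad
R_3=R_2-\frac{Fx'}{2r},\quad
R_4=\frac{1-F+xF}{r^2}.
\end{equation}

Below, $c$ denotes numerical constants. The function $\sigma^2$ is a positive
definite quadratic form in $(u,q)$. The quantities $1-f$, $rf'$ and $r^2f''$ are
linear forms in $(u,q)$, so their moduli are at most $c\sigma$. The operator
$r\partial_r$ maps quadratic forms in $(u,q)$ to quadratic forms, so $|rx'|$ and
$|r^2x''|$ are at most $cx$. Using $x\le1$, $\eta<1$ and $\sigma/r^2=x/\ell^2$,
we obtain
\begin{equation}\label{Ri}
|R_i|\le c\,\frac{\sigma+x}{r^2}\le c\left(\frac1{\ell^2}+\frac1{r_0^2}\right).
\end{equation}

It remains to bound $r_0$ from below. We have
$\sigma^2=7(q-\tfrac67u)^2+\tfrac67u^2\ge\tfrac67u^2$, so $x(r_0)=1$ implies
$r_0^3\ge\sqrt{6/7}\,\ell^2M$. By (\ref{gap}) every BH has $M>M_r$, and
(\ref{Mr}) then gives $r_0^3>\tfrac12b^{3/2}\ell^3$. Inserting this in
(\ref{Ri}) gives $|R_i|\le c/(b\ell^2)$, which proves (\ref{limit}). Every
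scalar polynomial in the Riemann tensor is a polynomial in the $R_i$, so it too
is bounded independently of $M$ and $Q$.

\begin{thebibliography}{99}

\bibitem{Adler} R.~J.~Adler, P.~Chen and D.~I.~Santiago,
Gen. Rel. Grav. \textbf{33}, 2101 (2001).

\bibitem{Ling} Y.~Ling, X.~Li and H.~Zhang,
Mod. Phys. Lett. A \textbf{22}, 2749 (2007).

\bibitem{ChenReview} P.~Chen, Y.~C.~Ong and D.-h.~Yeom,
Phys. Rept. \textbf{603}, 1 (2015).

\bibitem{DRS} G.~I.~B.~Darman, A.~Rohim and A.~Sulaksono, arXiv:2608.19264.

\bibitem{PR} C.~Pfeifer and J.~J.~Relancio,
Eur. Phys. J. C \textbf{82}, 150 (2022).

\bibitem{BR} A.~Bonanno and M.~Reuter, Phys. Rev. D \textbf{62}, 043008 (2000).

\bibitem{PS} J.~M.~Pawlowski and D.~Stock,
Phys. Rev. D \textbf{98}, 106008 (2018).

\bibitem{IOY} A.~Ishibashi, N.~Ohta and D.~Yamaguchi,
Phys. Rev. D \textbf{104}, 066016 (2021).

\bibitem{AMNV} N.~Arkani-Hamed, L.~Motl, A.~Nicolis and C.~Vafa,
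JHEP \textbf{06}, 060 (2007).

\bibitem{KMP} Y.~Kats, L.~Motl and M.~Padi, JHEP \textbf{12}, 068 (2007).

\bibitem{CLR} C.~Cheung, J.~Liu and G.~N.~Remmen, JHEP \textbf{10}, 004 (2018).

\bibitem{HNS} Y.~Hamada, T.~Noumi and G.~Shiu,
Phys. Rev. Lett. \textbf{123}, 051601 (2019).

\bibitem{Abe} Y.~Abe, M.~M\'edevielle, T.~Noumi and K.~Yoshimura,
arXiv:2505.23483.

\bibitem{RT} J.~G.~Russo and P.~K.~Townsend, arXiv:2601.07789.

\bibitem{Platania} A.~Platania, Eur. Phys. J. C \textbf{79}, 470 (2019).

\bibitem{Carone} C.~D.~Carone, arXiv:2606.05507.

\bibitem{SV} A.~Simpson and M.~Visser, JCAP \textbf{02}, 042 (2019).

\bibitem{CPV} N.~Chatzifotis, E.~Papantonopoulos and C.~Vlachos,
arXiv:2111.08773.

\bibitem{AOS} A.~Ashtekar, J.~Olmedo and P.~Singh, arXiv:2301.01309.

\bibitem{Estrada} M.~Estrada, arXiv:2606.02393.

\bibitem{Franzin} E.~Franzin, S.~Liberati, J.~Mazza, A.~Simpson and M.~Visser,
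JCAP \textbf{07}, 036 (2021).

\bibitem{Bekenstein} J.~D.~Bekenstein, Phys. Rev. D \textbf{48}, 3641 (1993).

\bibitem{CLB} G.~G.~Carvalho, I.~P.~Lobo and E.~Bittencourt, arXiv:1511.00495.

\bibitem{CR} C.~Cheung and G.~N.~Remmen, JHEP \textbf{12}, 087 (2014).

\bibitem{BCH} P.~Bueno, P.~A.~Cano and R.~A.~Hennigar, arXiv:2403.04827.

\bibitem{CCIO} C.-M.~Chen, Y.~Chen, A.~Ishibashi and N.~Ohta,
Chin. J. Phys. \textbf{92}, 766 (2024).

\bibitem{Henry} R.~C.~Henry, Astrophys. J. \textbf{535}, 350 (2000).

\bibitem{CIO} C.-M.~Chen, A.~Ishibashi and N.~Ohta, arXiv:2605.14532.

\bibitem{Walker} M.~Walker, J. Math. Phys. \textbf{11}, 2280 (1970).

\end{thebibliography}
\end{document}
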